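\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Densities for Gaussian RDEs under optimal regularity]{Densities for Gaussian rough differential equations under optimal regularity of the vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth the vector fields of an elliptic rough differential equation must be for its solution to have a density. The driving signal is a non-degenerate Gaussian process whose covariance has finite $\rho$-variation, $\rho<2$. For independent components the critical exponent is $2\rho$, as in Lyons' uniqueness theorem. If the components are also identically distributed, it is $2\rho-1/2$. Above the critical exponent the solution is almost surely unique and has a density. Below it, a uniformly elliptic scalar equation can have a singular law.
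\end{abstract}

\maketitle

\section{Introduction}

An elliptic diffusion has a density under very mild assumptions on its coefficients. It is natural to ask what remains of this when the Markov property is given up. Consider the rough differential equation (RDE)
\begin{equation}\label{RDE}
dY=V(Y)\,d\bX,\qquad Y_0=y_0\in\R^e,
\end{equation}
where $\bX$ is the natural lift of a Gaussian process $X=(X^1,\dots,X^d)$ with independent components and covariance of finite $\rho$-variation. Cass, Friz and Victoir \cite{CFV} obtained a density for $Y_t$ when $\rho<3/2$, $X$ is non-degenerate, and $V$ is of class $\Lip^3$ and elliptic at $y_0$. Their argument extends to $\Lip^\gamma$ vector fields with $\gamma>2\rho$, and to $\rho<2$ if Cameron--Martin paths have complementary Young regularity \cite[Ch.~20]{FV}. For smooth vector fields, and under further conditions on $X$, ellipticity was relaxed to H\"ormander's condition in \cite{CF}, and smoothness of the density followed in \cite{HP,CLL,CHLT}.

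None of these results goes below $\gamma=2\rho$, and for a good reason. Solutions exist as soon as $\gamma>2\rho-1$, but for $\gamma<2\rho$ the deterministic theory provides neither uniqueness \cite{Da} nor a linearized equation. Probability is known to restore uniqueness for particular signals. Davie \cite{Da} treats Brownian motion. Matsuda and Mayorcas \cite{MM} treat adapted solutions for fractional Brownian motion with $H>1/3$, uniformly elliptic $V$ and $\gamma>\max(1/(2H),1/H-1)$. Their proof uses stochastic sewing and quantitative non-determinism of the signal, which a general Gaussian process does not have.

In this paper we find the critical regularity for general Gaussian signals. Theorem \ref{main} shows that \eqref{RDE} has almost surely a unique solution, and that $Y_t$ has a density, under the following assumptions.
\begin{itemize}
\item The components of $X$ are independent and identically distributed (i.i.d.), with covariance of finite $\rho$-variation, $1\le\rho<2$.
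\item The vector fields are $\Lip^\gamma$ for some $\gamma>2\rho-1/2$.
\item The vector fields span $\R^e$ at $y_0$, and $X$ is non-degenerate in the qualitative sense of Condition \ref{nondeg}. This is not needed for uniqueness.
\end{itemize}
For $\rho=1$, for example, the $\Lip^3$ assumption of \cite{CFV} becomes $\Lip^{3/2+\varepsilon}$. Theorem \ref{sharp} shows that $2\rho-1/2$ cannot be lowered for any $\rho\in[1,2)$. It also shows that the gain is due to the symmetry of the signal: if the components are merely independent, the density can fail to exist for every $\gamma<2\rho$.

The main tool is a bound on all moments of $\int G(X)\cdot d\bX$ for a rapidly oscillating one-form $G$. Up to an arbitrarily small loss, it improves the pathwise bound by a full derivative, for every process with i.i.d.\ components. Half of this gain survives along solutions of \eqref{RDE}.

Several ideas are borrowed. Such line integrals were studied as random currents in \cite{FGGT}. We estimate an averaged field uniformly in its parameters and then argue path by path, as Catellier and Gubinelli \cite{CG} do for additive noise. The strategy of constructing $\int\nabla V(Y)\,d\bX$ appears in \cite{MM}, and the comparison with a Lipschitz flow in \cite{Da}. Our moment bound reveals the Gaussian signal gradually, in the spirit of Eldan's stochastic localization \cite{El}, with weights defined by a fixed point iteration similar to that for Lewis weights \cite{CP}. The counterexamples concentrate the law on finer and finer scales as $t\uparrow1$, in the spirit of the singular parabolic measures of Fabes and Kenig \cite{FK}.

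The two critical exponents themselves are left undecided.

\section{Preliminaries on RDEs}

Fix $p\in(2,4)\setminus\{3\}$, with integer part $[p]$, and numbers $\theta,\kappa$ such that
\[
p-1<\theta<\min([p],p-\tfrac12),\qquad 0<\kappa<p-2 .
\]
Let $\bx$ be a weakly geometric $1/p$-H\"older rough path over $x:[0,1]\to\R^d$, with iterated integrals $\bx^w_{s,t}$ indexed by words $w$. We write $x_{s,t}=x_t-x_s$. The \emph{size} of an interval $[s,t]$ is
\[
r=|t-s|^{1/p}.
\]
A function has \emph{type} $\lambda\ge1$ if it is bounded by $1$ and its Fourier transform is supported in the ball of radius $\lambda$. By Bernstein's inequality, its derivatives of order $j$ are $O(\lambda^j)$.

\subsection{Rough differential equations}
For $w=i_1\cdots i_n$ let $V_w$ be the differential operator $V_{i_1}\cdots V_{i_n}$. Following Davie, we call a continuous path $y$ a solution of $dy=V(y)\,d\bx$ if
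\begin{equation}\label{euler}
\Big|y_{s,t}-\sum_{1\le|w|\le[p]}V_w\Id(y_s)\,\bx^w_{s,t}\Big|\le\omega(s,t)^a
\end{equation}
for some control $\omega$ and some $a>1$. We use three standard facts.
\begin{itemize}
\item[(R1)] If $V\in\Lip^\theta$, there is a solution for which $|y_{s,t}|\le Cr$ and the left side of \eqref{euler} is at most $Cr^{\theta+1}$. The constant depends on $V$ and $\bx$ only through bounds for their norms. For smooth $V$ the solution is unique and defines a smooth flow \cite[Ch.~10, 11]{FV}.
\item[(R2)] The solution of a linear matrix RDE $dJ=d\mathbf z\,J$, $J_0=\Id$, is invertible. The H\"older norms of $J$ and $J^{-1}$ are bounded in terms of that of $\mathbf z$, and both paths depend continuously on $\mathbf z$ \cite[Sec.~10.7]{FV}.
\item[(R3)] Let $V$ be smooth. The Jacobian $J$ of the flow solves the equation in (R2), with $\mathbf z$ the usual lift of $\int\nabla V(y)\,d\bx$. If $h\in C^{q\text{-var}}$ with $1/p+1/q>1$, the derivative of $y_t$ along the translations $T_{\varepsilon h}\bx$ is the Young integral \cite[Prop.~1]{CF}
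\begin{equation}\label{duhamel}
D_hy_t=\int_0^tJ_tJ_s^{-1}V(y_s)\,dh_s .
\end{equation}
\end{itemize}

We need controlled paths \cite{Gu} with a remainder of order $\theta$ only. A path $z=z^\emptyset$ with coefficients $z^w$, $1\le|w|<[p]$, is \emph{controlled} if
\begin{equation}\label{ctrl}
\Big|z^w_t-\sum_{v:\,|vw|<[p]}z^{vw}_s\bx^v_{s,t}\Big|\le Cr^{\theta-|w|},\qquad 0\le|w|<[p].
\end{equation}
Its controlled norm is the best $C$ plus the supremum norms of the coefficients. If $dy=W(y)\,d\bx$ and $W,G$ are smooth, then
\begin{equation}\label{integral}
z=\int_0^\cdot G(y)\cdot d\bx\quad\text{is controlled, with } z^{wi}=W_wG_i(y).
\end{equation}

\begin{lemma}\label{lift}
For vector-valued paths of the form \eqref{integral}, the H\"older norm of the usual lift $\mathbf z$ is bounded in terms of the controlled norm of $z$ and the norm of $\bx$. If a sequence of such paths has bounded controlled norms, and converges uniformly together with its coefficients, then the lifts converge in the $1/p'$-H\"older metric for $p'>p$.
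\end{lemma}

\begin{proof}
The path $\pi^s_u=\sum_{w\neq\emptyset}z^w_s\bx^w_{s,u}$ is a linear image of the signature of $\bx$, so it has a canonical lift $\boldsymbol\pi^s$. Let $\Xi_{s,t}$ be $\boldsymbol\pi^s_{s,t}$ with its first level replaced by $z_{s,t}$. This changes the first level by $O(r^\theta)$.

Let $s<u<t$. By Chen's relation and \eqref{ctrl}, the increments of $\pi^s$ and $\pi^u$ after time $u$ are linear combinations of the $\bx^w_{u,\cdot}$, with coefficients differing by $O(r^{\theta-|w|})$. Hence $\boldsymbol\pi^s_{u,t}$ and $\boldsymbol\pi^u_{u,t}$ differ by $O(r^{\theta+1})$ in levels two and higher. The first level of $\Xi$ is additive, and so
\[
|\Xi_{s,t}-\Xi_{s,u}\otimes\Xi_{u,t}|\lesssim r^{\theta+1}.
\]
Since $\theta+1>p$, Lyons' theorem on almost multiplicative functionals \cite[Thm.~3.3.1]{L} gives a unique rough path within $O(r^{\theta+1})$ of $\Xi$. It is the limit of products of $\Xi$ along partitions, and its norm and the rate of convergence depend only on the constants above. The Euler expansion of $\mathbf z$ shows that this rough path is $\mathbf z$. This proves the bound. For a sequence as in the statement the $\Xi$ converge, hence the lifts converge uniformly, and we conclude by interpolation.
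\end{proof}

\subsection{Averaging rough paths}

\begin{definition}\label{avg}
Let $G_k:\R^e\to\R^d$ have type $\lambda=2^k$, $k\ge0$, and put
\[
F_{s,t}(y,A)=\int_s^tG_k(y+Ax_{s,u})\cdot d\bx_u,\qquad y\in\R^e,\ A\in\R^{e\times d}.
\]
We say that $\bx$ \emph{averages} $(G_k)$ if for each $L$ there is $C_L$ such that
\begin{equation}\label{avgbound}
|F_{s,t}(y,A)|+\lambda^{-1}|\nabla_yF_{s,t}(y,A)|\le C_L\,r(\lambda r)^\kappa
\end{equation}
for all $k$, all $|y|,|A|\le L$ and all dyadic intervals with $\lambda r\ge1/2$.
\end{definition}

\begin{lemma}\label{along}
Let $W$ be smooth, let $dy=W(y)\,d\bx$, and assume $|W|_{\Lip^\theta}+|y|_\infty\le M$. Then $z=\int G_k(y)\cdot d\bx$ has controlled norm $O(\lambda^{\sigma-1})$, where $\sigma=p$ in general and $\sigma=p-1/2$ if $\bx$ averages $(G_k)$. The constant depends only on the exponents and dimensions, on $M$, on the norm of $\bx$ and on the $C_L$.
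\end{lemma}

\begin{proof}
\emph{Short intervals.} Let $\lambda r\le1$. Dilate $\bx$ by $\lambda$ and time by $\lambda^p$. This gives a rough path $\tilde\bx$ with the same norm. The pair $(\tilde y,\tilde z)=\lambda(y-y_s,z-z_s)$ solves an RDE driven by $\tilde\bx$, with vector fields $\tilde W=W(y_s+\cdot/\lambda)$ and $\tilde G=G_k(y_s+\cdot/\lambda)$. These are bounded in $\Lip^\theta$, and $\tilde G$ has type $1$. By (R1) and Taylor's formula, $|z_{s,t}|\lesssim r$ and the left side of \eqref{ctrl} is
\[
O\big(\lambda^{|w|-1}(\lambda r)^{\theta-|w|}\big)=O\big(\lambda^{\theta-1}r^{\theta-|w|}\big).
\]
When $\lambda r\ge1$, each term of \eqref{ctrl} other than $z_{s,t}$ obeys this bound separately, because $|z^w|\lesssim\lambda^{|w|-1}$ for $w\ne\emptyset$. Since $\theta<\sigma$, it remains to prove
\begin{equation}\label{long}
|z_{s,t}|\lesssim\lambda^{-1}(\lambda r)^\sigma\qquad\text{for }\lambda r\ge1/2 .
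\end{equation}
For $\sigma=p$ this follows by adding up $O((\lambda r)^p)$ short intervals. From now on assume \eqref{avgbound}.

\emph{Dyadic intervals with $r\le\lambda^{-1/2}$.} Put $A=W(y_s)$ and $\Xi_{u,v}=F_{u,v}(y_u,A)$. Divide $[s,t]$ into equal dyadic cells of size between $1/(2\lambda)$ and $1/\lambda$. We claim that on each cell $[u,v]$
\begin{equation}\label{cell}
|z_{u,v}-\Xi_{u,v}|\lesssim r/\lambda .
\end{equation}
Rescale as above at time $u$, so that $\tilde x$ starts at $0$, and write $\tilde y=A\tilde x+r\eta$. Then $\eta$ and $\zeta=\lambda(z_{u,\cdot}-\Xi_{u,\cdot})/r$ solve
\[
d\eta=\frac{\tilde W(\tilde y)-A}{r}\,d\tilde\bx,\qquad
d\zeta=\frac{\tilde G(A\tilde x+r\eta)-\tilde G(A\tilde x)}{r}\cdot d\tilde\bx .
\]
As $|y_{s,u}|\lesssim r$ and $\lambda r\ge1/2$, both vector fields are uniformly bounded in $\Lip^\theta$ on bounded sets. So (R1) bounds $\tilde y$, $\eta$ and $\zeta$ in turn, which gives \eqref{cell}.

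Next let $[u,v]\subset[s,t]$ be dyadic and larger than a cell, with size $r'$ and midpoint $u'$. Then
\[
\Xi_{u,v}-\Xi_{u,u'}-\Xi_{u',v}=F_{u',v}(y_u+Ax_{u,u'},A)-F_{u',v}(y_{u'},A).
\]
By (R1), $|y_{u,u'}-Ax_{u,u'}|\lesssim rr'$, so this difference is $O(\lambda rr'\cdot r'(\lambda r')^\kappa)$. There are $(r/r')^p$ such intervals of size $r'$. Summing over generations, and using $\kappa<p-2$,
\[
|z_{s,t}-\Xi_{s,t}|\lesssim(\lambda r)^p\frac r\lambda+\lambda^{1+\kappa}r^{p+1}\sum_{r'}(r')^{\kappa+2-p}\lesssim\lambda^{p-1}r^{p+1}.
\]
Since $\lambda r^2\le1$, this and \eqref{avgbound} give $|z_{s,t}|\lesssim r(\lambda r)^{p-2}$, which implies \eqref{long}.

\emph{Other intervals.} A larger dyadic interval consists of $O(r^p\lambda^{p/2})$ intervals of the previous kind, of size comparable to $\lambda^{-1/2}$. Thus $|z_{s,t}|\lesssim\lambda^{p-3/2}r^p$, which again implies \eqref{long}. An arbitrary interval is a union of at most two dyadic intervals from each generation down to that of the cells, and of at most two short intervals. The corresponding bounds form a geometric series.
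\end{proof}

Now let $V\in\Lip^\gamma$. Take a Schwartz function $\varphi$ whose Fourier transform equals $1$ near $0$ and vanishes outside the unit ball. Put $V^n=V*2^{ne}\varphi(2^n\cdot)$ for $n\ge0$, and $V^{-1}=0$. Each matrix entry of $\nabla(V^k-V^{k-1})$ is a one-form $C2^{k(1-\gamma)}G_k$, with $G_k$ of type $2^k$. We say that $\bx$ \emph{averages $V$} if it averages these $e^2$ sequences.

\begin{proposition}\label{pathwise}
Suppose that $\gamma>p$, or that $\gamma>p-1/2$ and $\bx$ averages $V$. Then $dy=V(y)\,d\bx$ has a unique solution from each initial point. It is the uniform limit of the solutions $y^n$ along $V^n$. Their Jacobians converge to an invertible $1/p$-H\"older path $J$. For $h$ as in (R3), $D_hy^n_t$ converges to the right side of \eqref{duhamel}. The bound on $\sup_n|D_hy_t^n|$ depends on $\bx$ only through its norm and the constants $C_L$.
\end{proposition}

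\begin{proof}
The $V^n$ are bounded in $\Lip^\theta$. By Lemma \ref{along}, the $k$th term of
\begin{equation}\label{series}
\int\nabla V^n(y^n)\,d\bx=\sum_{k\le n}\int\nabla(V^k-V^{k-1})(y^n)\,d\bx
\end{equation}
has controlled norm $O(2^{k(\sigma-\gamma)})$, uniformly in $n$. This is summable. By Lemma \ref{lift} and (R2), the Jacobians $J^n$ and their inverses are bounded in H\"older norm. In particular, the flows $U^n_{t\leftarrow s}$ are Lipschitz on bounded sets, uniformly in $n,s,t$.

Let $y$ be any solution along $V$; one exists by (R1). For a partition $(t_i)$ of $[0,t]$, telescoping gives
\[
|y_t-y^n_t|\lesssim\sum_i|y_{t_{i+1}}-U^n_{t_{i+1}\leftarrow t_i}(y_{t_i})| .
\]
We have $V^n_w\Id\to V_w\Id$ for $|w|\le[p]$. Hence, by \eqref{euler} and (R1),
\[
\limsup_n|y_t-y_t^n|\lesssim\sum_i\big(\omega(t_i,t_{i+1})^a+|t_{i+1}-t_i|^{(\theta+1)/p}\big).
\]
This tends to zero with the mesh. So $y=\lim y^n$, which proves uniqueness. The convergence is uniform by equicontinuity.

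For fixed $k$, the $k$th term of \eqref{series} is approximated by its Euler sums uniformly in $n$, by (R1). It therefore converges uniformly as $n\to\infty$, and so do its coefficients. By dominated convergence the same holds for the whole sum. Lemma \ref{lift} and (R2) give $J^n\to J$. The remaining claims follow from (R3) and continuity of the Young integral.
\end{proof}

\section{RDEs driven by Gaussian signals with i.i.d.\ components}

Let $X$ be a continuous centered Gaussian process on $[0,T]$, started at zero, with independent components and Cameron--Martin space $\cH$. Assume that its covariance has finite $\rho$-variation, $1\le\rho<2$. For $p>2\rho$, the lifts of its piecewise linear approximations converge in $p$-variation, in every $L^m$, to the natural lift $\bX$ \cite[Ch.~15]{FV}.

For the covariance $R$ of a component, let $R(I\times I')$ be the covariance of the increments over $I$ and $I'$. Let $|R|_{I\times I'}$ be the $\rho$-variation taken over all partitions of $I\times I'$ into rectangles. After an arbitrarily small increase of $\rho$ this is finite, and its $\rho$th power is a 2D control \cite{FV11}. After a time change and multiplication of $X$ by a constant, we may therefore assume that $T=1$ and
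\begin{equation}\label{holder}
|R|_{[s,t]^2}\le|t-s|^{1/\rho}.
\end{equation}
Then $\bX$ is $1/p$-H\"older, and all moments of its norm are bounded in terms of $\rho$, $p$ and $d$.

In the rest of this section \emph{the components are i.i.d.}, with common Cameron--Martin space $\cH_1$. We fix $2\le m<\infty$, write $\|\cdot\|_m$ for the $L^m$ norm, and let constants depend on $m$. We use two inequalities.
\begin{itemize}
\item[(G1)] For a standard Gaussian vector $\zeta$ of any dimension and a smooth function $\Psi$, one has $\|\Psi(\zeta)-\E\Psi(\zeta)\|_m\le C_m\|\nabla\Psi(\zeta)\|_m$ \cite{Pi}.
\item[(G2)] If $f$ vanishes on two adjacent sides of a rectangle, the Riemann sums of the 2D Young integral $\int f\,dg$ are bounded by $C_\rho$ times the product of the $\rho$-variations of $f$ and $g$ \cite{To}.
\end{itemize}

\subsection{Two lemmas}
The first lemma splits a Gaussian vector into few independent pieces. When about $\tau$ dimensions have been revealed, a unit change in the next piece moves prescribed linear functionals, on average, by only $\tau^{-1/2}$ times their remaining uncertainty.

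\begin{lemma}\label{chain}
Let $N$ be a power of two, $\Lambda\ge1$, and $u_1,\dots,u_N$ vectors in a Euclidean space. Let $w$ be a probability vector with $w_k\ge1/(2N)$. Put
\[
v_k(S)=\Lambda^{-2}+\langle u_k,Su_k\rangle,\qquad\cL=\log(2+N+\Lambda\max|u_k|).
\]
There are symmetric operators $\Id=S_0\ge\dots\ge S_{j_*+1}=0$, with $j_*\le C\cL^2$, and numbers $\tau_0,\dots,\tau_{j_*}\ge1$ such that
\begin{itemize}
\item[(i)] $\sum_kw_k\langle u_k,S_j^{1/2}f\rangle^2/v_k(S_{j+1})\le2/\tau_j$ whenever $|f|\le1$;
\item[(ii)] $\tr(\Id-S_{j+1})\le2\tau_j$ for $j<j_*$, and $\tau_{j_*}=4N$.
\end{itemize}
\end{lemma}

\begin{proof}
For $a\in[0,\infty)^N$ let
\[
S(a)=\Big(\Id+\sum_ka_ku_k\otimes u_k\Big)^{-1},\qquad v_k(a)=v_k(S(a)).
\]
These decrease in $a$, and $v_k(ca)\ge v_k(a)/c$ for $c\ge1$. The map $a\mapsto(\tau w_k/v_k(a))_k$ is continuous, bounded, and increasing in $a$ and $\tau$. Iterating it from $0$ gives a fixed point $a^\tau$, increasing in $\tau$. Thus $a^\tau_kv_k(a^\tau)=\tau w_k$, and
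\begin{equation}\label{trace}
\tr(\Id-S(a^\tau))=\sum_ka^\tau_k\langle u_k,S(a^\tau)u_k\rangle\le\tau .
\end{equation}
Let $n_0$ be minimal with $2^{n_0}\ge2(1+\Lambda^2\max|u_k|^2)$. Then $a^{2\tau}\le2^{n_0}a^\tau$. Form an increasing list of labelled vectors, in which $i$ runs through $0,\dots,n_0-1$:
\begin{itemize}
\item first $0$ and the vectors $2^{i-n_0}a^1$, with label $1$;
\item next, for $\tau=1,2,4,\dots,2N$, the coordinatewise minima $\min(2^ia^\tau,a^{2\tau})$, with label $\tau$;
\item finally $a^{4N}$, with label $4N$.
\end{itemize}
Let $S_0,\dots,S_{j_*}$ be the corresponding operators and $\tau_j$ the labels. Then (ii) follows from \eqref{trace}.

We claim that $v_k(S_{j+1})\ge v_k(S_j)/2$. For $j=0$ this holds because $\sum_k2^{-n_0}a^1_k|u_k|^2\le1$. For $0<j<j_*$ it holds because the vector $a$ at most doubles. For $j=j_*$ it holds because
\[
\langle u_k,S_{j_*}u_k\rangle\le1/a_k^{4N}=v_k(S_{j_*})/(4Nw_k)\le v_k(S_{j_*})/2 .
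\]
It now suffices to bound the sum in (i) by $1/\tau_j$, with $v_k(S_j)$ in the denominator. For label $1$ this is the Cauchy--Schwarz inequality. A vector $a$ with label $\tau>1$ satisfies $a_kv_k(a)\ge\tau w_k$, whichever entry attains the minimum. The sum is then at most $\tau^{-1}\sum_ka_k\langle u_k,S(a)^{1/2}f\rangle^2\le1/\tau$.
\end{proof}

Let $I_1,\dots,I_N$ be the dyadic intervals of length $1/N$, and put
\[
\delta=N^{-1/(2\rho)},\qquad K=N\delta^2,\qquad\mu_{kl}=|R|_{I_k\times I_l},\qquad\nu_k=K^2/N+\sum_l\mu_{kl}.
\]
Then $\mu_{kk}\le\delta^2$. Since $\sum\mu_{kl}^\rho\le1$, we also have $\sum\mu_{kl}\le K^2$ and $\sum\nu_k\le2K^2$. Write $h_{I_k}$ for the increment of a path $h$ on $I_k$, and $|h|_k$ for its $\rho$-variation there. Choose any partition $(t_a)$ of each $I_k=[s,t]$, and define the antisymmetric form
\[
\cA_k(f,h)=\tfrac12\sum_a(f_{s,t_a}-f_{t_{a+1},t})\,h_{t_a,t_{a+1}} .
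\]
It is the signed area of the corresponding polygon inscribed in $(f,h)$. The constants below do not depend on the partitions.

\begin{lemma}\label{area}
For $f,h\in\cH_1$,
\begin{gather}
\sum_k|h|_k^2/\nu_k\le|h|_{\cH}^2,\qquad\sum_k|h|_k\lesssim K|h|_\cH,\qquad|\cA_k(f,h)|\lesssim\delta|f|_\cH|h|_k,\label{a1}\\
\|\cA_k(X^1,X^2)\|_m\lesssim\mu_{kk},\qquad\Big\|\sup_{|h|_\cH\le1}\sum_k|\cA_k(X^1,h)|\Big\|_m\lesssim\delta K.\label{a2}
\end{gather}
\end{lemma}

\begin{proof}
We use duality as in \cite[Prop.~2]{CFV}. The $\ell^\rho$ norm of the increments of $h$ along a partition of $I_k$ equals $\langle h,\phi_k\rangle$, where $\phi_k\in\cH_1$ represents a combination of increments with coefficients in the unit ball of the dual of $\ell^\rho$. H\"older's inequality gives $|\langle\phi_k,\phi_l\rangle|\le\mu_{kl}$. Hence $|\sum c_k\phi_k|_\cH^2\le\sum c_k^2\nu_k$, which is dual to the first inequality. The second follows by Cauchy--Schwarz. The third is Young's inequality combined with $|f|_k\le\delta|f|_\cH$. The first bound in \eqref{a2} follows from (G2) and the equivalence of moments in a fixed Wiener chaos.

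Let $\psi_k\in\cH_1$ represent the functional $\cA_k(X^1,\cdot)$. The supremum in \eqref{a2} is at most $(\sum_{k,l}|\langle\psi_k,\psi_l\rangle|)^{1/2}$. By equivalence of moments, it suffices to show
\[
\|\langle\psi_k,\psi_l\rangle\|_2\lesssim\delta^2\mu_{kl}.
\]
The mean of $\langle\psi_k,\psi_l\rangle$ is the covariance of $\cA_k(X^1,X^2)$ and $\cA_l(X^1,X^2)$. It is $O(\mu_{kl}^2)$ by (G2) and $O(\delta^4)$ by Cauchy--Schwarz, hence $O(\delta^2\mu_{kl})$.

For the variance, let $I_k=[s,t]$ and $I_l=[s',t']$, with partition intervals $\Delta_a$ and $\Delta'_b$. Up to time reversal of either interval, $\langle\psi_k,\psi_l\rangle$ is a combination of four sums $\Theta(X^1,X^1)$, where
\[
\Theta(f,g)=\sum_{a,b}f_{s,t_a}\,g_{s',t'_b}\,R(\Delta_a\times\Delta_b').
\]
As for any Gaussian bilinear form, $\operatorname{Var}\Theta(X^1,X^1)\le2\E\Theta(X^1,X^2)^2$. Now $\Theta(X^1,X^2)=\sum_aX^1_{s,t_a}Z_{\Delta_a}$, where $Z$ is the Gaussian process with increments $Z_\Delta=\sum_bX^2_{s',t_b'}R(\Delta\times\Delta'_b)$. The norm $\|Z_\Delta\|_2$ is the supremum of the same sum with $X^2$ replaced by a unit vector of $\cH_1$. By Young's inequality it is $O(\delta|R|_{\Delta\times I_l})$. So the covariance of $Z$ has $\rho$-variation $O(\delta^2\mu_{kl}^2)$ over grids in $I_k^2$. Since $Z$ is independent of $X^1$, (G2) gives $\E\Theta(X^1,X^2)^2\lesssim\delta^4\mu_{kl}^2$.
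\end{proof}

\subsection{Oscillatory line integrals}

\begin{lemma}\label{sums}
Let $U_k,U'_k$ be finite linear combinations, with scalar coefficients, of the vectors $X_t$. Assume $\|U_k\|_2\lesssim1$ and $\|U'_k-U_k\|_2\lesssim\delta$. Let $g:\R^d\to\R^d$ and $c:\R^d\to\R$ have type $\Lambda$, with $\operatorname{div}g=0$. Then for every $\varepsilon>0$,
\begin{align}
\Big\|\sum_k(g(U'_k)-g(U_k))\cdot X_{I_k}\Big\|_m&\lesssim(N\Lambda)^\varepsilon\min(1,\Lambda\delta)\,K,\label{s1}\\
\Big\|\sum_k(c(U'_k)-c(U_k))\,\cA_k(X^1,X^2)\Big\|_m&\lesssim(N\Lambda)^\varepsilon\min(1,\Lambda\delta)\,\delta K.\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Only finitely many times $t$ are involved. Let $E\subset\cH_1$ be the span of the corresponding kernels $R(t,\cdot)$. We may regard each $X^i$ as a standard Gaussian vector in $E$. Then $U_k=\langle X,u_k\rangle\in\R^d$ for some $u_k\in E$.

\emph{Step 1.} We show, for arbitrary $u_k$ and with $\cL$ as in Lemma \ref{chain}, that
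\begin{equation}\label{basic}
\Big\|\sum_kg(U_k)\cdot X_{I_k}\Big\|_m+\Big\|\delta^{-1}\sum_kc(U_k)\cA_k(X^1,X^2)\Big\|_m\lesssim\cL^2K .
\end{equation}
Apply that lemma with $w_k=\nu_k/\sum_l\nu_l$. Write $X=\zeta_0+\dots+\zeta_{j_*}$, where the $\zeta_j$ are independent and have i.i.d.\ components with covariance $S_j-S_{j+1}$.

Fix $j$, and put $z=\zeta_0+\dots+\zeta_j$, $S=S_{j+1}$ and $v_k=v_k(S)$. Let $g_k,c_k$ be the convolutions of $g,c$ with the Gaussian law of covariance $\langle u_k,Su_k\rangle\Id$. Their derivatives of order $i$ are $O(v_k^{-i/2})$, since we may differentiate either the function or the Gaussian density. By Gaussian integration by parts, the conditional expectations of the two sums given $\zeta_0,\dots,\zeta_j$ are
\begin{align*}
\Psi_1(z)&=\sum_kg_k\cdot z_{I_k},\\
\Psi_2(z)&=\delta^{-1}\sum_k\big(c_k\,\cA_k(z^1,z^2)+\partial_1c_k\,\cA_k(Su_k,z^2)+\partial_2c_k\,\cA_k(z^1,Su_k)\big),
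\end{align*}
with all functions evaluated at $\langle z,u_k\rangle$. Here we use that all components have the same $S$: the remaining terms are multiples of $\operatorname{div}g_k$ and of $\cA_k(Su_k,Su_k)$, and so vanish. Taking $z=0$ and $S=\Id$ shows that both sums are centered.

We apply (G1) in the variable $\zeta_j$. Since $S_j-S_{j+1}\le S_j$, it suffices to bound derivatives in the directions $h=S_j^{1/2}f$, where $f\in E^d$ and $|f|\le1$. By \eqref{a1} and $|Su_k|\le v_k^{1/2}$, the derivative of $\Psi_1$ or $\Psi_2$ is bounded by a constant times
\begin{equation}\label{gradient}
\sum_k|h|_k+\delta^{-1}\sum_k\big(|\cA_k(h^1,z^2)|+|\cA_k(z^1,h^2)|\big)+\sum_k\frac{|\langle h,u_k\rangle|}{\sqrt{v_k}}B_k .
\end{equation}
For $\Psi_1$ the middle term is absent and $B_k=|z_{I_k}|$. For $\Psi_2$ we have $B_k=\delta^{-1}|\cA_k(z^1,z^2)|+|z|_k1_{j<j_*}$.

Take the supremum over $h$ and then the $L^m$ norm. The first term gives $O(K)$ by \eqref{a1}. So does the second, by \eqref{a2} and Jensen's inequality, because $z=\E[X|z]$. By Lemma \ref{chain}(i) and Cauchy--Schwarz, the third is at most
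\[
CK\tau_j^{-1/2}B,\qquad\text{where } B=\Big(\sum_kB_k^2/\nu_k\Big)^{1/2}.
\]
Let $j<j_*$. Given $z^2$, the variable $\cA_k(z^1,z^2)$ is centered Gaussian with standard deviation $O(\delta|z^2|_k)$. Thus \eqref{a1} and Lemma \ref{chain}(ii) give
\[
\|B\|_m\lesssim\big\||z|_\cH\big\|_m\lesssim\tr(\Id-S)^{1/2}\lesssim\tau_j^{1/2}.
\]
For $j=j_*$ we have $z=X$ and $\|B_k\|_m^2\lesssim\mu_{kk}\le\nu_k$. So again $\|B\|_m\lesssim N^{1/2}\le\tau_j^{1/2}$. Each of the $O(\cL^2)$ martingale increments is therefore $O(K)$ in $L^m$, which proves \eqref{basic}.

\emph{Step 2.} Put $b=\Lambda\delta N^{\varepsilon/2}$. If $b\ge1$, the lemma follows from \eqref{basic}. Let $b<1$ and $W_k=U'_k-U_k$. Take a Schwartz function $\psi$ on $\R$ whose Fourier transform is $1$ on $[-1,1]$. Every bounded $f$ with Fourier transform supported in $[-b,b]$ satisfies
\[
f(1)-f(0)=\int\chi(s)f(s)\,ds,\qquad\chi(s)=b\big(\psi(b-bs)-\psi(-bs)\big),
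\]
and $|\chi(s)|\lesssim b^2(1+b|s|)^{-2}$. On the event $\max|W_k|\le\delta N^{\varepsilon/2}$ this applies to $f(s)=g(U_k+sW_k)$ and to $f(s)=c(U_k+sW_k)$. Use \eqref{basic} for each $s$ and integrate. Since $\Lambda$ and $1/b$ are at most $N$, this bounds the sums in \eqref{s1} and \eqref{s2}, on that event, by $Cb\log^2(2N)$ times $K$ and $\delta K$ respectively. The complementary event has probability smaller than any power of $1/N$. As $g$ and $c$ are bounded, it contributes $O(1/N)$, and $1/N\le\delta^2K$.
\end{proof}

Pathwise estimates give the next bound only for $\kappa'>2\rho-1$.

\begin{proposition}\label{line}
Assume \eqref{holder}, and let $G:\R^d\to\R^d$ have type $\Lambda$. For every $\kappa'>2\rho-2$,
\[
\Big\|\int_0^1G(X)\cdot d\bX\Big\|_m\le C(\rho,\kappa',d,m)\,\Lambda^{\kappa'} .
\]
\end{proposition}

\begin{proof}
Let $P_n(G)$ be the integral of $G$ along the dyadic polygonal approximation of $X$ with $2^n$ sides. By Fatou's lemma it suffices to bound $P_n(G)$ uniformly in $n$.

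\emph{Case $\rho<3/2$.} Split $G$ into a part $G_0$ with frequencies in the unit ball and $O(\log2\Lambda)$ dyadic frequency shells. On the $j$th shell, $\Delta^{-1}\operatorname{div}$ and $\nabla\Delta^{-1}\operatorname{div}$ are convolutions with kernels of $L^1$ norm $O(2^{-j})$ and $O(1)$. Thus $G=G_0+\nabla\phi+C\log(2\Lambda)\,g$, where $|\phi|\lesssim1$ and $g$ is divergence free of type $\Lambda$. The rough integrals of the first two terms are $O(1)$ in $L^m$, and so is $P_0(g)$. With $N=2^{n+1}$,
\[
P_{n+1}(g)-P_n(g)=\int_0^1\sum_k\big(g(U'_{k,a})-g(U_{k,a})\big)\cdot X_{I_k}\,da .
\]
Here $U'_{k,a}$ and $U_{k,a}$ are the points with parameter $a$ on the chords over $I_k$ and over its parent. By \eqref{s1}, the $L^m$ norms of these differences add up to at most
\[
C\sum_{N\text{ dyadic}}(N\Lambda)^\varepsilon\min(1,\Lambda N^{-1/(2\rho)})N^{1-1/\rho}\lesssim\Lambda^{2\rho-2+5\varepsilon}
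\]
for small $\varepsilon$. The series converges because $\rho<3/2$.

\emph{Case $\rho\ge3/2$.} Put $c_{ij}=\partial_iG_j-\partial_jG_i$, which is $O(\Lambda)$ times a function of type $\Lambda$. We suppress sums over $i<j$. Fix $n_1$, and let $\cA_I$ be the signed area of the $n_1$th polygon over a dyadic interval $I$. For $n\le n_1$ put
\[
Q_n=P_n(G)+\sum_{I=[s,t]}c(X_s)\cA_I ,
\]
the sum being over generation $n$. Then $Q_{n_1}=P_{n_1}(G)$ and $\|Q_0\|_m\lesssim\Lambda\le\Lambda^{2\rho-2}$. Let $u$ be the midpoint of $I$. Let $\mathcal T_I$ be the signed area of the triangle $X_sX_uX_t$, and $\bar c_I$ the average of $c$ over it. We have $\cA_I=\cA_{[s,u]}+\cA_{[u,t]}+\mathcal T_I$, so Stokes' theorem gives
\[
Q_{n+1}-Q_n=\sum_I(\bar c_I-c(X_s))\mathcal T_I+\sum_I(c(X_u)-c(X_s))\cA_{[u,t]} .
\]
The first sum is an average of sums of the form \eqref{s2}. The second has that form in generation $n+1$, with $U'_k=U_k$ on left halves. Hence, since $\rho<2$,
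\[
\|Q_{n_1}-Q_0\|_m\lesssim\Lambda\sum_{N\text{ dyadic}}(N\Lambda)^\varepsilon\min(1,\Lambda N^{-1/(2\rho)})N^{1-3/(2\rho)}\lesssim\Lambda^{2\rho-2+5\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Cameron--Martin translates}
Let $h_1,\dots,h_n\in\cH\cap C^{q\text{-var}}$, where $1/p+1/q>1$. For $\alpha\in\R^n$ let $\bX^\alpha$ be the translate of $\bX$ by $\sum\alpha_ih_i$. By piecewise linear approximation and continuity of translation, $\bX^\alpha$ is almost surely the natural lift of $X+\sum\alpha_ih_i$. Its law is therefore equivalent to that of $\bX$, with a density bounded in $L^2$ locally uniformly in $\alpha$. The levels of $\bX^\alpha$ are polynomials in $\alpha$ of degree at most three, and they are almost surely H\"older for all integer $\alpha$. By interpolation, the $1/p$-H\"older norm of $\bX^\alpha$ is almost surely locally bounded in $\alpha$. These remarks do not require identically distributed components.

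\begin{proposition}\label{asavg}
Let $2\rho-2<\kappa<p-2$, and let $(G_k)$ be as in Definition \ref{avg}. Almost surely, $\bX^\alpha$ averages $(G_k)$ for all $\alpha$, with constants locally bounded in $\alpha$.
\end{proposition}

\begin{proof}
Up to a constant, $\lambda^{-1}\nabla G_k$ also has type $\lambda$. So it suffices to bound $F_{s,t}$. Fix $L$, let $|y|,|A|,|\alpha|\le L$, and choose $\kappa'\in(2\rho-2,\kappa)$. Put $r_0=|t-s|^{1/(2\rho)}=r^{p/(2\rho)}$. The process $u\mapsto X_{s,s+(t-s)u}/r_0$ satisfies \eqref{holder}. For $\lambda r\ge1/2$ and $\alpha=0$, Proposition \ref{line} gives
\[
\|F_{s,t}(y,A)\|_m\lesssim r_0(\lambda r)^{\kappa'}\lesssim\lambda^{-\varepsilon}r(\lambda r)^\kappa,\qquad\varepsilon=\min\Big(\frac p{2\rho}-1,\kappa-\kappa'\Big).
\]
Since $m$ is arbitrary, the Cameron--Martin theorem and Cauchy--Schwarz extend this to $|\alpha|\le L$.

We can view $F_{s,t}$ as the integral, along the Young pairing of $\bX$ with $(h_1,\dots,h_n)$, of a one-form depending smoothly on $(y,A,\alpha)$. So it is Lipschitz in these parameters with constant $C(\omega)\lambda^{C_1}$, for some fixed $C_1$. Take a net of parameters with mesh $\lambda^{-C_1-1}$. The number of net points and of dyadic intervals with $\lambda r\ge1/2$ is polynomial in $\lambda$. Markov's inequality with large $m$ and the Borel--Cantelli lemma show that $|F_{s,t}|\le r(\lambda r)^\kappa$ for all of them, once $k$ is large. Leaving the net costs $C(\omega)/\lambda\le2C(\omega)r$. The finitely many remaining $k$ only affect the constant. Finally, let $L$ run through the integers.
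\end{proof}

\section{Existence of a density}

Let $X$ be a continuous centered Gaussian process on $[0,T]$, started at zero, with independent components and covariance of finite $\rho$-variation, $1\le\rho<2$.

\begin{condition}\label{elliptic}
\textbf{Ellipticity at the starting point:} $V_1(y_0),\dots,V_d(y_0)$ span $\R^e$.
\end{condition}

\begin{condition}\label{nondeg}
\textbf{Non-degeneracy on $[0,t]$:} There are $p>2\rho$ and $q\ge1$, with $1/p+1/q>1$, such that for continuous $f:[0,t]\to\R^d$ of finite $p$-variation,
\[
\Big(\int_0^tf\cdot dh=0\ \text{ for all }h\in\cH\cap C^{q\text{-var}}\Big)\implies f\equiv0 .
\]
\end{condition}

For $\rho<3/2$ one can take $q=\rho$, so that $\cH\subset C^{q\text{-var}}$. Condition \ref{nondeg} is then the non-degeneracy used in the proof in \cite{CFV}.\footnote{It is stated there for smooth $f$ on $[0,T]$. That version does not suffice: Brownian motion conditioned to vanish at a time $t<T$ satisfies it, although $X_t=0$.} For any $\rho<2$ it holds, for example, when $\cH$ contains the smooth paths started at zero. We do not require all of $\cH$ to have complementary Young regularity.

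\begin{theorem}\label{main}
Let $V$ be a collection of $\Lip^\gamma$ vector fields on $\R^e$. Assume either
\begin{itemize}
\item[(a)] that the components of $X$ are identically distributed and $\gamma>2\rho-1/2$, or
\item[(b)] that $\gamma>2\rho$.
\end{itemize}
Then, almost surely, \eqref{RDE} has exactly one solution from every initial point. If $t\in(0,T]$ and Conditions \ref{elliptic} and \ref{nondeg} hold, then the law of $Y_t$ is absolutely continuous with respect to Lebesgue measure.
\end{theorem}

Case (b) is essentially known \cite[Ch.~20]{FV}. We include it for comparison with Theorem \ref{sharp}.

\begin{proof}
Condition \ref{nondeg} persists when $p$ is decreased. Choose $p\in(2\rho,4)\setminus\{3\}$ so close to $2\rho$ that $\gamma>p-1/2$ in case (a), and $\gamma>p$ in case (b). Arrange \eqref{holder}, keeping $2\rho<p$. Propositions \ref{pathwise} and \ref{asavg} give existence and uniqueness. They also give an invertible path $J$, and we define $D_hY_t$ by \eqref{duhamel}.

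Take $q'>q$ with $1/p+1/q'>1$. The space $\cH\cap C^{q\text{-var}}$ is separable for the $q'$-variation norm. Let $(h_i)$ be a dense sequence in it. As in \cite{CFV}, the vectors $D_{h_i}Y_t$ span $\R^e$. Indeed, let $v$ be orthogonal to all of them. By continuity of the Young integral, Condition \ref{nondeg} applies to $f_s=v^TJ_tJ_s^{-1}V(Y_s)$. At $s=0$ it gives $v^TJ_tV(y_0)=0$. Condition \ref{elliptic} and the invertibility of $J_t$ then give $v=0$.

Let $B\subset\R^e$ be a Borel null set. Let $\Omega_n$ be the measurable set of rough paths for which the limits $y_t,D_{h_1}y_t,\dots,D_{h_n}y_t$ of Proposition \ref{pathwise} exist, $y_t\in B$, and these $n$ vectors span $\R^e$. It suffices to show that $\mathbb P(\bX\in\Omega_n)=0$ for each $n$.

Let $\Phi(\alpha)$, $\alpha\in\R^n$, be the solution at time $t$ driven by $\bX^\alpha$. By Propositions \ref{pathwise} and \ref{asavg}, $\Phi$ is almost surely a pointwise limit of smooth maps whose gradients converge pointwise and are locally uniformly bounded. Hence $\Phi$ is locally Lipschitz, and $\partial_i\Phi(\alpha)=D_{h_i}y_t(\bX^\alpha)$ for almost every $\alpha$. By the coarea formula, the set of $\alpha$ with $\bX^\alpha\in\Omega_n$ is Lebesgue null. By Fubini's theorem, $\mathbb P(\bX^\alpha\in\Omega_n)=0$ for some $\alpha$. Since the laws of $\bX^\alpha$ and $\bX$ are equivalent, $\mathbb P(\bX\in\Omega_n)=0$.
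\end{proof}

\section{Optimality of the regularity assumptions}

\begin{theorem}\label{sharp}
Let $1\le\rho<2$ and $\gamma<2\rho$. There are $b\in\Lip^\gamma(\R)$ and a continuous centered Gaussian process $(X^1,X^2)$ on $[0,1]$ with the following properties. The components are independent, the covariance has finite $\rho$-variation, and Condition \ref{nondeg} holds for all $t\in(0,1]$. The uniformly elliptic equation
\begin{equation}\label{scalar}
dY=dX^1+b(Y)\,dX^2,\qquad Y_0=0,
\end{equation}
has almost surely a unique solution, and the law of $Y_1$ is singular. If $\gamma<2\rho-1/2$, the components can be taken identically distributed.
\end{theorem}

We may assume $\gamma>2\rho-1$, so that $\gamma>1$. Since $\gamma$ can be increased slightly, it suffices to find $b$ in $\Lip^{\gamma'}$ for all $\gamma'<\gamma$. The next lemma provides a Gaussian loop of small covariance which pushes the solution towards a fine lattice.

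\begin{lemma}\label{stage}
Let $b$ be a non-constant trigonometric polynomial and $b_\lambda(y)=b(y)+\lambda^{-\gamma}\sin\lambda y$. Let $Z$ have a density, let $\lambda(Z_\lambda-Z)\to0$ in probability as $\lambda\to\infty$, and let $\varepsilon>0$. For all large integers $\lambda$ there is a centered, piecewise linear Gaussian loop $\Gamma$ in $\R^2$, independent of $(Z,Z_\lambda)$, with the following properties. Its components are independent, and i.i.d.\ if $\gamma<2\rho-1/2$. Its covariance has $\rho$-variation at most $\varepsilon$. With probability at least $1-\varepsilon$, the solution of $dy=d\Gamma^1+b_\lambda(y)\,d\Gamma^2$ started at $Z_\lambda$ satisfies
\[
|\Gamma|_\infty+|y-Z|_\infty+\dist\big(\lambda y_{\mathrm{end}},\tfrac\pi2\mathbb Z\big)\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Condition on $(Z,Z_\lambda)$, assuming $\lambda|Z_\lambda-Z|\le1$, and put $\ell=(1,b(Z))$. The notation $\tilde O$ hides powers of $\log\lambda$. We will use polynomially many standard Gaussian vectors. Pathwise estimates are made on the event that all of them have norm at most $\log\lambda$. Its probability tends to one.

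\emph{Cycles.} Identify a vector with a straight segment, write concatenation as a product, and put $[P,Q]=PQP^{-1}Q^{-1}$. All segments are traversed in deterministic times. For $P,Q\in\R^2$ of length $\tilde O(1/\lambda)$, consider the loop
\[
C(P,Q)=[P^{-1},[P,[P^{-1},[P,[P^{-1},[P,Q]]]]]] .
\]
As an iterated commutator, it has vanishing iterated integrals of orders $1,\dots,6$. Let $x$ parametrize it. Let $y$ and $\bar y$ be the solutions along $x$ with coefficients $b_\lambda$ and $b$, both started at a point $y_0=Z+\tilde O(1/\lambda)$. By Taylor's formula, Gronwall's lemma and direct integration respectively,
\[
\bar y_{\mathrm{end}}-y_0=\tilde O(\lambda^{-7}),\qquad y-\bar y=\tilde O(\lambda^{-\gamma-1}),\qquad y=y_0+\ell\cdot x+\tilde O(\lambda^{-2}).
\]
Subtracting the two integral equations gives
\begin{equation}\label{move}
y_{\mathrm{end}}-y_0=\lambda^{-\gamma}\operatorname{Im}\Big(e^{i\lambda y_0}\oint e^{i\lambda\ell\cdot x}dx^2\Big)+\tilde O(\lambda^{-\gamma-2}).
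\end{equation}
Put $\phi(u)=(e^{iu}-1)/(iu)$, $\beta(u)=(2-2\cos u)^3$ and $P\wedge Q=P^1Q^2-P^2Q^1$. By Green's theorem, the integral over $[P,Q]$ is $i\lambda(P\wedge Q)\phi(\lambda\ell\cdot P)\phi(\lambda\ell\cdot Q)$. Each further commutator with $P^{\pm1}$ multiplies it by $e^{\pm i\lambda\ell\cdot P}-1$. Thus
\begin{equation}\label{flux}
\oint_{C(P,Q)}e^{i\lambda\ell\cdot x}dx^2=(P\wedge Q)\,\phi(\lambda\ell\cdot Q)\,\frac{\beta(\lambda\ell\cdot P)}{\ell\cdot P}.
\end{equation}

We now construct a random loop, called a \emph{block}, which changes the phase $\vartheta=\lambda y$ by
\begin{equation}\label{phase}
\delta\big(\operatorname{Im}(e^{i\vartheta}W)+o(1)\big),
\end{equation}
uniformly over starting points $Z+\tilde O(1/\lambda)$. Here $\delta\to0$. The variable $W=\tilde O(1)$ has bounded variance, and its mean $c(Z)$ does not depend on $\lambda$.

\emph{Blocks with independent components.} For a standard Gaussian vector $\zeta$ take $C((\zeta^1/\lambda,0),(0,\zeta^2/\lambda))$. Then \eqref{move} and \eqref{flux} give \eqref{phase} with
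\[
\delta=\lambda^{-\gamma},\qquad W=\beta(\zeta^1)\frac{e^{ib(Z)\zeta^2}-1}{ib(Z)},\qquad c(Z)=\E\beta(\zeta^1)\,\frac{e^{-b(Z)^2/2}-1}{ib(Z)} .
\]
So $c(Z)$ is imaginary, and nonzero when $b(Z)\ne0$. The covariance of the block has $\rho$-variation $O(\lambda^{-2})$.

\emph{Blocks with i.i.d.\ components.} Let $M=\lceil\lambda^\rho\rceil$, and let $\xi,\eta,\zeta_1,\dots,\zeta_M$ be independent standard Gaussian vectors. Let $\Pi$ be the loop $[\lambda^{-1/2}\eta,\lambda^{-1/2}\xi]$ followed by the segment $\eta/\lambda$. The block is
\[
\Pi\;C(\zeta_1/\lambda,\lambda^{-3/2}\xi)\cdots C(\zeta_M/\lambda,\lambda^{-3/2}\xi)\;\Pi^{-1}.
\]
It is a combination of the Gaussian vectors with deterministic scalar coefficient paths, so its components are i.i.d. The role of $\Pi$ is to correlate the phase with $\xi$.

Let $U$ be the flow along $\Pi$ with coefficient $b_\lambda$. Since $b_\lambda'$ is bounded, $U'=1+\tilde O(\lambda^{-1/2})$. Replacing $b_\lambda$ by $b$ changes $U$ by $\tilde O(\lambda^{-\gamma-1/2})$. So a second order expansion gives, for $y=Z+\tilde O(1/\lambda)$,
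\[
\lambda U(y)=\lambda y+\ell\cdot\eta+b'(Z)\,\eta\wedge\xi+\tilde O(\lambda^{-1/2}).
\]
By \eqref{move} and \eqref{flux}, the $M$ cycles together move the phase by $\tilde O(\delta)$, where $\delta=M\lambda^{-\gamma-1/2}$. This tends to zero as a power of $\lambda$. The flow along $\Pi^{-1}$ is exactly $U^{-1}$. Hence \eqref{phase} holds with
\[
W=e^{i(\ell\cdot\eta+b'(Z)\eta\wedge\xi)}\,\frac1M\sum_{j=1}^M(\zeta_j\wedge\xi)\frac{\beta(\ell\cdot\zeta_j)}{\ell\cdot\zeta_j}.
\]
To compute the mean, rotate coordinates so that $\ell=(|\ell|,0)$, and integrate first over the $\zeta_j$ and $\eta$. With $g$ a standard real Gaussian variable, this gives
\[
c(Z)=\frac{\E\beta(|\ell|g)}{|\ell|}\;\E\big[e^{-(b'(Z)g)^2/2}\big]\;\E\big[g\,e^{-(|\ell|+b'(Z)g)^2/2}\big].
\]
So $c(Z)$ is real, and nonzero when $b'(Z)\ne0$.

For independent loops run on disjoint time intervals, the $\rho$th power of the $\rho$-variation of the covariance is subadditive up to a constant factor. Indeed, any increment involves at most two of the loops. The $\zeta_j$ therefore contribute $O(M^{1/\rho}\lambda^{-2})$ to the $\rho$-variation. The coefficient paths of $\eta$ and $\xi$ have $\rho$-variation $O(\lambda^{-1/2}+M^{1/\rho}\lambda^{-3/2})$. So the covariance of the block has $\rho$-variation $O(1/\lambda)$.

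\emph{Concatenation.} Fix $\tau>0$, and let $\Gamma$ consist of $\lceil\tau/\delta\rceil$ independent blocks. The $\rho$th power of the $\rho$-variation of its covariance is
\[
O(\lambda^{\gamma-2\rho})\quad\text{in the first case},\qquad O(\lambda^{\gamma+1/2-2\rho})\quad\text{in the second}.
\]
This tends to zero under the respective assumptions on $\gamma$. Applying the estimates above with the current position in place of $Z$ shows that every block moves the phase by $\tilde O(\delta)$. So all blocks start at $Z+\tilde O(1/\lambda)$, and \eqref{phase} applies to each. Moreover $|\Gamma|_\infty+|y-Z|_\infty=\tilde O(\lambda^{-1/2})$.

Let $\vartheta_j$ be the phase before the $j$th block. The martingale $\delta\sum_j\operatorname{Im}(e^{i\vartheta_j}(W_j-c(Z)))$ has variance $O(\delta)$. By Doob's inequality and Gronwall's lemma, the final phase differs by $o(1)$ in probability from the solution at time $\tau$ of
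\[
\dot\vartheta=\operatorname{Im}(c(Z)e^{i\vartheta}),\qquad\vartheta(0)=\lambda Z_\lambda .
\]
By the Riemann--Lebesgue lemma, $(Z,\lambda Z_\lambda\bmod2\pi)$ converges in law to $Z$ and an independent uniform angle. The function $c$ is continuous, and $c(Z)\neq0$ almost surely because the zeros of $b$ and $b'$ are isolated. The right side of the differential equation is thus a nonzero multiple of $\sin\vartheta$ or of $\cos\vartheta$. So every solution converges to a point of $\frac\pi2\mathbb Z$. It remains to choose first $\tau$ and then $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $t_n=1-2^{-n}$. Choose intervals $\Delta_n\subset[0,t_{n-1}]$, possibly empty, so that every closed dyadic subinterval of $[0,1)$ occurs. Put $h_n(t)=|\Delta_n\cap[0,t]|$. Let $k_n$ increase linearly from $0$ to $1$ on the first half of $[t_{n-1},t_n]$, and be constant elsewhere.

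Start from $X^{(0)}=0$, $b_0=\sin$ and $\lambda_0=1$. Define inductively
\[
X^{(n)}=X^{(n-1)}+\varepsilon_n(\chi_nh_n+\chi'_nk_n)+\Gamma_n,\qquad b_n=b_{n-1}+\lambda_n^{-\gamma}\sin(\lambda_n\,\cdot).
\]
Here $\chi_n,\chi'_n$ are new independent standard Gaussian vectors in $\R^2$, and $\Gamma_n$ is a loop run on the second half of $[t_{n-1},t_n]$. Let $Y^{(n)}$ solve \eqref{scalar} with $X^{(n)}$ and $b_n$.

To choose the parameters, let $Z$ be the solution with coefficient $b_{n-1}$ just before $\Gamma_n$ starts. As a function of the first coordinate of $\chi'_n$ it has a positive derivative, so it has a density. Adding $\lambda^{-\gamma}\sin(\lambda\,\cdot)$ to the coefficient changes the solution up to that time by $O(\lambda^{-\gamma})=o(1/\lambda)$, because the signal has bounded variation. So Lemma \ref{stage} applies. Take first $\varepsilon_n\in(0,2^{-n}]$ small, and then $\lambda_n\ge2\lambda_{n-1}$ and $\Gamma_n$ from the lemma. We can arrange that the covariance of $X^{(n)}-X^{(n-1)}$ has $\rho$-variation at most $2^{-n}$ and that, with probability at least $1-2^{-n}$,
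\[
|X^{(n)}-X^{(n-1)}|_\infty+\lambda_{n-1}|Y^{(n)}-Y^{(n-1)}|_\infty+\dist\big(\lambda_nY^{(n)}_1,\tfrac\pi2\mathbb Z\big)\le2^{-n}.
\]

By the Borel--Cantelli lemma, $X^{(n)}\to X$ and $Y^{(n)}\to Y$ uniformly, almost surely. The process $X$ is continuous and Gaussian, its components are of the required kind, and its covariance has finite $\rho$-variation. Its Cameron--Martin space contains $vh_n$ for all $v\in\R^2$ and all $n$. So Condition \ref{nondeg} holds with $q=1$. The function $b=\lim b_n$ lies in $\Lip^{\gamma'}$ for all $\gamma'<\gamma$.

On $[0,t]$ with $t<1$, the path $X$ is Lipschitz and $X^{(n)}\to X$ in total variation. There \eqref{scalar} is an ordinary differential equation with Lipschitz coefficient, and $Y$ is its only solution. A solution of the RDE on $[0,1]$ exists by (R1), since $\gamma>2\rho-1$. By continuity, every solution equals $Y$.

Finally, almost surely $\dist(\lambda_nY_1,\frac\pi2\mathbb Z)\le2^{1-n}$ for all large $n$. The real numbers with this property form a Lebesgue null set.
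\end{proof}

Theorems \ref{main} and \ref{sharp} settle every $\gamma$ except $\gamma=2\rho-1/2$ for i.i.d.\ components and $\gamma=2\rho$ for independent ones. At these values our bounds for the terms of \eqref{series} are not summable, while the loops of Lemma \ref{stage} no longer have small covariance. Optimality here refers to the class of all signals with a given $\rho$. For an individual process less regularity may suffice, as the uniqueness results of \cite{Da,MM} illustrate.

\end{document}
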